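\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,paralist}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\R P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Homotopy-commuting rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pair of integers $2 \le m \le n$ is called irregular if $SO_m$ and $SO_n$ homotopy-commute in $SO_{m+n-1}$. In 1962 James and Thomas asked which pairs are irregular. We answer their question for all pairs except $(5,9)$ and $(5,11)$. Any other pair is irregular if and only if $m+n$ is $4$ or $8$, or $m=3$ and $n \equiv 1$ mod $4$, or $(m,n)=(7,9)$.

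The new irregular pairs come from conjugating by rotations which are defined only up to sign, the mechanism behind the turning obstruction of Crowley, Nagy, Sims and Yang. To exclude further pairs, we combine Stiefel--Whitney classes with an integrality property of the spin representation.
\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Let $SO_n$ be the rotation group of $\R^n$, included in $SO_q$ for $q \ge n$ in the usual way. The groups $SO_m$ and $SO_n$ {\em homotopy-commute} in $SO_q$ if the commutator map $SO_m \wedge SO_n \to SO_q$ is null-homotopic. This always happens when $q=m+n$, since the two groups can then be moved onto orthogonal subspaces. Following James and Thomas \cite{JT}, we call a pair $(m,n)$ with $2 \le m \le n$ {\em irregular} if $SO_m$ and $SO_n$ already homotopy-commute in $SO_{m+n-1}$, and {\em regular} otherwise. The {\em James--Thomas problem} is to determine the irregular pairs.

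For the unitary and symplectic groups, the corresponding problem was solved by Bott's computation of Samelson products \cite{Bo}. In this paper we solve the problem for the rotation groups, apart from two pairs which we leave open.

\subsection{Irregular pairs}
The commutator map into $SO_{m+n-1}$ factors through the clutching function of $TS^{m+n-1}$; see Lemma~\ref{l:lift}. Hence $(m,n)$ is irregular when $m+n$ is $4$ or $8$. As far as we know, no other irregular pair has been found, and the strongest result in the opposite direction is the following.

\begin{theorem}[James--Thomas \cite{JT}, Hamanaka \cite{Ha}] \label{t:known}
Suppose that $m+n \ne 4,8$. If $m$ or $n$ is even, or if $\binom{m+n-2}{m-1}$ is even, then $(m,n)$ is regular.
\end{theorem}

James and Thomas treated the cases where $m$ or $n$ is even and where $m-1$ and $n-1$ have the same $2$-adic valuation. The binomial condition is due to Hamanaka. For every odd $m$, Theorem~\ref{t:known} leaves undecided a set of integers $n$ of positive density. Our main result decides all but two of these pairs.

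\begin{theorem} \label{t:main}
Let $2 \le m \le n$ and suppose that $(m,n) \ne (5,9),(5,11)$. Then $(m,n)$ is irregular if and only if one of the following holds:
\begin{compactenum}[a)]
\item $m+n=4$ or $m+n=8$;
\item $m=3$ and $n \equiv 1$ mod $4$;
\item $(m,n)=(7,9)$.
\end{compactenum}
\end{theorem}

In particular, there are infinitely many irregular pairs. In Remark~\ref{r:open} we explain why our argument does not decide $(5,9)$ and $(5,11)$.

\subsection{Turnings and the new irregular pairs}
Crowley, Nagy, Sims and Yang \cite{CNSY} call a path of automorphisms of a vector bundle from $1$ to $-1$ a {\em turning}. For a bundle over a suspension, their obstruction to a turning is the commutator of the clutching function with a path from $1$ to $-1$ in $SO_{2k}$. The key point is that $-1$ is central, so the commutator is a loop although the path is not. They identify this obstruction with a Samelson product in $SO_{2k}/\{\pm 1\}$ and, stably, with tensoring by the reduced M\"obius bundle \cite[\S 3, \S 5]{CNSY}.

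We use the same idea with the circle $\RP^1$ replaced by a larger projective space. For example, the unit quaternions act on $\HH^{k+1}$ and each great semicircle from $1$ to $-1$ is a turning. The commutators with all of these turnings form a family parametrised by $\RP^3$, and this family trivialises a pull-back of $TS^{4k+3}$. Using $\RP^3$ and $\RP^{15}$ in this way, we prove

\begin{theorem} \label{t:irr}
The following pairs are irregular:
\begin{compactenum}[a)]
\item $(3,4k+1)$ for every $k \ge 1$;
\item $(7,9)$.
\end{compactenum}
\end{theorem}

The closest earlier result is due to Hamanaka and Kono \cite{HK}, who showed that $Spin_3$ and $Spin_{4k+1}$ homotopy-commute in $Spin_{4k+3}$. This is weaker than Part a), because the commutator map of the spin groups only sees the pull-back of our map to the double covers.

\subsection{The obstruction to further irregular pairs}
The other half of Theorem~\ref{t:main} is the following

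\begin{theorem} \label{t:reg}
Let $2 \le a<b$, where $b \ge 8$ and $\binom{a+b}{a}$ is odd. Then $(2a+1,2b+1)$ is regular.
\end{theorem}

An irregular pair gives a vector bundle of rank $m+n$ over $\Sigma^2 SO_m \wedge SO_n$ with prescribed top Stiefel--Whitney class. There are two natural sources for this class: the tensor product of the two tautological bundles, and twisting by a line bundle as in Theorem~\ref{t:irr}. We show that under the hypotheses of Theorem~\ref{t:reg} the tensor product must occur with odd multiplicity; see Proposition~\ref{p:odd}. We then show that the associated half-spin bundle would not be an integral $K$-theory class. The use of spin representations to bound the rank of a bundle is classical; see e.g.\ \cite{Ma}.

\subsection*{Organisation}
Section~\ref{s:prelim} restates the problem as a lifting problem and collects formulae for Stiefel--Whitney classes. In Section~\ref{s:irr} we prove Theorem~\ref{t:irr}. In Section~\ref{s:R} we study the $K$-theory of the space of plane rotations, which we use in Section~\ref{s:odd} to prove Proposition~\ref{p:odd}. In Section~\ref{s:spin} we bring in the spin representation and prove Theorems~\ref{t:reg} and~\ref{t:main}.

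\section{Commutators and characteristic classes} \label{s:prelim}

In Section~\ref{ss:lift} we relate irregular pairs to tangent bundles of spheres, and in Section~\ref{ss:phi} we consider Stiefel--Whitney classes over suspensions. Cohomology has $\Z/2$ coefficients unless others are shown, and $K$-theory is reduced.

\subsection{The lifting problem} \label{ss:lift}
Let $p_n \colon SO_n \to S^{n-1}$ be evaluation at a unit vector. A map $Y \to S^{N-1}$ is {\em liftable} if it lifts over $p_N$, or equivalently if it pulls $TS^{N-1}$ back to a trivial bundle. When $Y$ is a suspension, the liftable classes form a subgroup of $[Y,S^{N-1}]$. The next lemma is well known; see \cite{Bo,JT}.

\begin{lemma} \label{l:lift}
The pair $(m,n)$ is irregular if and only if the map
\[ \Sigma(p_m \wedge p_n) \colon \Sigma SO_m \wedge SO_n \to S^{m+n-1} \]
is liftable.
\end{lemma}

\begin{proof}
Let $SO_m$ and $SO_n$ act on the two summands of $\R^m \oplus \R^n$, and let $p_m$ and $p_n$ evaluate at $e \in \R^m$ and $e' \in \R^n$. For $0 \le \theta \le \pi/2$, let $B_\theta$ be the conjugate of $B \in SO_n$ by the rotation through $\theta$ from $e'$ towards $e$. The commutator $H=AB_\theta A^{-1}B_\theta^{-1}$ depends only on $\theta$, $Ae$ and $Be'$, and it is trivial if $\theta=0$, $Ae=e$ or $Be'=e'$. At $\theta=\pi/2$ it fixes $e'$ and is homotopic to the commutator map into $SO_{m+n-1}$.

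Hence $He'$ defines a self-map of $S^{m+n-1}$, and it suffices to show that this map has degree $\pm 1$. Writing $B_\theta^{-1}e'=se+w$ with $w \in \R^n$, we have
\[ He'+e'=AB_\theta\bigl(s(A^{-1}e+e)+2w\bigr). \]
This vanishes only when $Ae=-e$, $Be'=-e'$ and $\theta=\pi/4$. Differentiating shows that this point is regular.
\end{proof}

\subsection{Stiefel--Whitney classes over suspensions} \label{ss:phi}
Let $x_d \in H^d(SO)$ be the cohomology suspension of $w_{d+1}$. These classes span the primitives and satisfy $Sq^jx_d=\binom{d}{j}x_{d+j}$. On $SO_n$ we have $x_d=0$ for $d \ge n$, and $x_{n-1}$ is the pull-back of the generator of $H^{n-1}(S^{n-1})$. We write $V \in KO^{-1}(SO)$ for the class of the identity map and $\eta$ for the generator of $KO(S^1)$.

Let $X$ and $Y$ be connected. For $y \in KO^{-r}(X)=KO(\Sigma^rX)$ with $r=1,2$, define $\phi_d(y) \in H^d(X)$ by
\[ w_{d+r}(y)=\Sigma^r\phi_d(y). \]
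The operations $\phi_d$ are additive, and if $r=1$ then $\phi_d(y)=y^*x_d$. For $E \in KO^{-2}(X \wedge Y)$, let $\phi_{i,j}(E)$ be the component of $\phi_{i+j}(E)$ in $H^i(X) \otimes H^j(Y)$. Given a real line bundle $L$, we write $\lambda=L-1$ and $t=w_1(L)$.

\begin{lemma} \label{l:phi}
For all $d>0$ we have $\phi_d(\eta\lambda)=t^d$. For even $i,j>0$ the following hold:
\begin{compactenum}[a)]
\item If $y \in KO^{-1}(X)$, then $\phi_i(\eta y)=\phi_i(y)$;
\item If $z \in KO^{-2}(X)$, then $\phi_{i,j}(z \times \lambda)=\binom{i+j}{i}\phi_i(z) \times t^j$;
\item If $y \in KO^{-1}(X)$ and $y' \in KO^{-1}(Y)$, then $\phi_{i,j}(y \times y')=\binom{i+j}{i}\phi_i(y) \times \phi_j(y')$;
\item If $q \in KO^3(X)$ and $q' \in KO^3(Y)$, then $\phi_{i,j}(q \times q')=0$, where $KO^6$ is identified with $KO^{-2}$.
\end{compactenum}
\end{lemma}

\begin{proof}
A virtual bundle $z$ of rank zero satisfies $w(z \otimes L)=\sum_r w_r(z)(1+t)^{-r}$. If $z$ is a bundle over a suspension, it follows that
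\[ w(z \times \lambda)=1+\sum_{r>0}w_r(z) \times \bigl((1+t)^{-r}-1\bigr). \]
This gives the first statement and Part a). It also gives Part b), since $\binom{-i-2}{j} \equiv \binom{i+j}{i}$ mod $2$ for even $i$ and $j$.

For Part c), the class $\phi_{i,j}(y \times y')$ is natural and additive in each variable. The universal example on $SO \wedge SO$ is therefore primitive in each variable, and so it is a multiple of $x_i \times x_j$. To find the multiple, take $y$ and $y'$ to be $\eta\lambda$ on $\RP^\infty$ and apply Parts a) and b). Part d) follows in the same way, because $KO^3(X)=[X,Sp]$ and the primitives of $H^*(Sp)$ have odd degree.
\end{proof}

We shall also need the following consequence of Stong's computation of the cohomology of the connective covers of $BO$.

\begin{theorem}[Stong \cite{St}] \label{t:stong}
Every vector bundle over an $(8k+2)$-connected complex has $w_j=0$ for $0<j<2^{4k+2}$. \qed
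\end{theorem}

\section{Irregular pairs from projective spaces} \label{s:irr}

In this section we prove Theorem~\ref{t:irr}. Section~\ref{ss:3} uses the quaternions and Section~\ref{ss:79} uses the octonions.

\subsection{The pairs $(3,4k+1)$} \label{ss:3}
Let $n=4k+1$ and let $\chi \colon \RP^3 \to S^3$ be the map which collapses $\RP^2$.

\begin{lemma} \label{l:quat}
The map $\chi \wedge p_n \colon \RP^3 \wedge SO_n \to S^{n+2}$ is liftable.
\end{lemma}

\begin{proof}
Write $\R^{n+3}=\HH^k \oplus \HH$, and put $v=(0,1)$, $e=(0,\mathbf{i})$ and $\R^n=\HH^k \oplus \R e$. The unit quaternions act on $\R^{n+3}$ by scalar multiplication. Since $-1$ is central, there is a well-defined map
\[ \Theta \colon \RP^3 \wedge SO_n \to SO_{n+3}, \qquad ([q],A) \mapsto qAq^{-1}A^{-1}. \]
Its restriction to $\RP^1$ is, up to inversion, the normalised turning obstruction of \cite{CNSY} for the turning $e^{i\pi t}$.

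Write $q^{-1}v=se+w$ with $w \perp \R^n$. Then $\Theta v=q(sAe+w)$. This depends on $A$ only through $Ae$, and it equals $v$ if $Ae=e$ or if $s=0$. The equation $s=0$ defines a projective plane through the base point of $\RP^3$. Hence $\Theta v$ is the composite of $\chi \wedge p_n$ with a self-map of $S^{n+2}$. Now
\[ \Theta v+v=q\bigl(s(Ae+e)+2w\bigr) \]
vanishes only when $w=0$ and $Ae=-e$, which is a single regular point of $S^3 \wedge S^{n-1}$. So the self-map has degree $\pm 1$ and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irr} a)]
Let $\mathcal{B}$ be the space of based maps $SO_n \to BSO_{n+2}$. Define $\delta \in \pi_3(\mathcal{B})$ to be the adjoint of the composite
\[ S^3 \wedge SO_n \xrightarrow{1 \wedge p_n} S^{n+2} \xrightarrow{TS^{n+2}} BSO_{n+2}. \]
By Lemma~\ref{l:lift}, we must show that $\delta \circ \Sigma p_3$ is null-homotopic.

By Lemma~\ref{l:quat}, $\delta \circ \chi$ is null-homotopic. Hence $\delta$ factors through the next map of the Puppe sequence, which is the suspension $S^3 \to \Sigma\RP^2$ of the double covering. The group $\pi_3(\Sigma\RP^2) \cong \Z/4$ is generated by the Hopf map on the bottom cell, and $Sq^2$ vanishes on $H^2(\Sigma\RP^3)$. So the suspended covering is an even multiple of the generator, and $\delta$ is divisible by $2$.

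On the other hand, composing $p_3$ with the antipodal map of $S^2$ has the same effect as precomposing with a right translation of $SO_3$. Hence $\Sigma p_3=-\Sigma p_3$ in $[\Sigma SO_3,S^3]$, and the composite of $\Sigma p_3$ with a map of degree $2$ is null-homotopic. It follows that $\delta \circ \Sigma p_3$ is null-homotopic.
\end{proof}

\subsection{The pair $(7,9)$} \label{ss:79}
The spin action of $Spin_9$ on $S^{15}$ covers the standard action on $S^8$ via the Hopf map, and the centre acts antipodally. Hence $p_9$ factors as
\[ SO_9 \to \RP^{15} \xrightarrow{~h~} S^8. \]
Since $x_8 \ne 0$, the map $h$ is non-zero on $H^8$. Put $Y=\Sigma^7\RP^{15}$. We will show that $\Sigma^7h \colon Y \to S^{15}$ is liftable. The construction in the next lemma is a real analogue of Lundell's unstable Bott map \cite{Lu}.

\begin{lemma} \label{l:oct}
Some liftable map $Y \to S^{15}$ is non-zero on $H^{15}$.
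\end{lemma}

\begin{proof}
Let $\kappa \colon S^7 \to SO_8$ be a based clutching function for a generator $\sigma$ of $KO(S^8)$, so that $w_8(\sigma) \ne 0$. By \cite{Ad}, $KO(\RP^{15}) \cong \Z/128$ is generated by $\lambda$. Since $w(h^*\sigma)=1+t^8$, the class $h^*\sigma$ is an odd multiple of $8\lambda$. So $-8\lambda$ is pulled back from $S^8$ and is represented by a bundle $\xi$ of rank $8$. The bundle $(\R^8 \otimes L) \oplus \xi$ is stably trivial of rank $16$, and hence trivial. A trivialisation gives a map
\[ G \colon S^7 \times \RP^{15} \to SO_{16}, \qquad G(x,l)=(\kappa(x) \otimes 1_{L_l}) \oplus 1_{\xi_l}. \]
If $l_0$ is the base point, then $G(x,l)G(x,l_0)^{-1}$ defines a map $g \colon Y \to SO_{16}$ with stable class $\sigma \times \lambda$. As in the proof of Lemma~\ref{l:phi}, $w_{16}(\sigma \times \lambda)=w_8(\sigma) \times t^8 \ne 0$. Hence $g^*x_{15} \ne 0$ and $p_{16} \circ g$ is the required map.
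\end{proof}

\begin{lemma} \label{l:KP}
Every map $f \colon Y \to S^{15}$ which is zero on $H^{15}$ is liftable.
\end{lemma}

\begin{proof}
By Hopf's theorem, $f$ is null-homotopic on the $15$-skeleton $\Sigma^7\RP^8$. Since $8L$ is trivial over $\RP^7$, we have $\RP^{15}/\RP^8 \cong \Sigma^8\RP^7$. So $f$ factors through a map $f' \colon \Sigma^{15}\RP^7 \to S^{15}$.

Let $P_r^s$ be the Thom spectrum of $rL$ over $\RP^{s-r}$. The classifying map of $TS^{15}$ factors as
\[ S^{15} \subset \RP^{23}/\RP^{14} \subset SO_{24}/SO_{15} \to BSO_{15}. \]
As $\Sigma^{15}\RP^7$ has dimension $22$, it suffices by the Freudenthal theorem to show that $f'$ is stably null-homotopic in $P_{15}^{23}$. The bundle $16L$ is trivial over $\RP^8$, so $P_{15}^{23} \simeq \Sigma^{16}P_{-1}^7$. We must therefore show that every stable map $\RP^7 \to S^0$ vanishes in $\Sigma P_{-1}^7$ or, equivalently for dimensional reasons, in $\Sigma P_{-1}^\infty$.

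Now $\Sigma P_{-1}^\infty$ is the cofibre of the transfer $\RP^\infty_+ \to S^0$. The Kahn--Priddy theorem \cite{KP} states that every $2$-primary stable map from a connected finite complex to $S^0$ factors through the transfer. Maps of odd order do so as well, because the transfer has degree $2$ on the bottom cell. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irr} b)]
The difference of $\Sigma^7h$ and the map of Lemma~\ref{l:oct} is liftable by Lemma~\ref{l:KP}. Hence $\Sigma^7h$ is liftable. Since $\Sigma(p_7 \wedge p_9)$ factors through $\Sigma^7h$, the result follows from Lemma~\ref{l:lift}.
\end{proof}

\section{The $K$-theory of plane rotations} \label{s:R}

In this section we study a subcomplex of $SO_m$ which carries all of the information needed for Proposition~\ref{p:odd}. We describe its cohomology in Section~\ref{ss:R} and its $K$-theory in Section~\ref{ss:KR}. From now on $K$-groups are localised at $2$, and $m=2a+1 \ge 5$.

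\subsection{The space $R_m$} \label{ss:R}
Let $R_m \subset SO_m$ be the set of products of two reflections. Let $P_m \cong \RP^{2a}$ be the subset on which the second reflection is a fixed one, and put $C_m=R_m/P_m$. For the standard cell structure \cite[\S 3.D]{Hat}, $P_m$ and $R_m$ are subcomplexes, $R_m$ contains the $5$-skeleton of $SO_m$, and $p_m$ collapses $P_m$ onto its top cell. The spaces $P_m$ and $R_m$ are also the first two stages of Miller's filtration of the Stiefel manifold $SO_m/SO_1$. By \cite{Mi}, both are stable retracts of $SO_m$, and so $R_m$ is stably equivalent to $P_m \vee C_m$.

The Pontryagin ring $H_*(SO_m)$ is the exterior algebra on $\widetilde H_*(P_m)$. Hence multiplication $P_m \times P_m \to R_m$ identifies $\widetilde H^*(R_m)$ with the span of the elements
\[ t_1^it_2^j+t_1^jt_2^i \in \Z/2[t_1,t_2]/(t_1^{2a+1},t_2^{2a+1}), \qquad 0 \le i<j \le 2a, \]
and $\widetilde H^*(C_m)$ with the span of those with $i>0$. We take $L$ to be the non-trivial line bundle on $SO_m$, so that
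\[ x_j=t_1^j+t_2^j \qquad \text{and} \qquad t=x_1=t_1+t_2. \]
Suppose that $j$ is not a power of $2$ and that the largest power of $2$ below $j$ is $2^s \le 2a$. Then $t^j$ contains the non-zero monomial $t_1^{2^s}t_2^{j-2^s}$, which involves both variables. In particular,
\begin{equation} \label{eq:indep}
\text{$x_j$ and $t^j$ are linearly independent if $j \le 2a$ is not a power of $2$.}
\end{equation}

Let $\iota \colon S^3 \to R_m$ represent a generator of $\pi_3(SO_m) \cong \Z$. Then $\alpha=\iota^*V$ generates $KO^{-1}(S^3)$ and $\iota^*x_3 \ne 0$. Recall that the complexification $c\alpha$ is twice a generator and that $\alpha \times \alpha$ is four times a generator. For $y$ in $KO^{-1}(R_m)$, $KO^3(R_m)$ or $K^{-1}(R_m)$, we define $\deg y \in \Z_{(2)}$ by writing $\iota^*y$ as a multiple of a generator.

Below we use the derivations $Q_0=Sq^1$ and $Q_1=Sq^3+Sq^2Sq^1$, which send $t_i$ to $t_i^2$ and $t_i^4$ respectively.

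\begin{lemma} \label{l:one}
For every $y \in KO^{-1}(R_m)$ there are $\epsilon,\epsilon' \in \Z/2$ with $\epsilon \equiv \deg y$ such that
\[ \phi_i(y)=\epsilon x_i+\epsilon' t^i \quad \text{for all even $i>0$.} \]
\end{lemma}

\begin{proof}
The group $H^3(R_m)$ has basis $x_3,t^3$. Write $\phi_3(y)=\epsilon x_3+\epsilon' t^3$, so that $\epsilon \equiv \deg y$. After subtracting $\epsilon V+\epsilon'\eta\lambda$ from $y$, we may assume that $\phi_3(y)=0$, and we must show that $\phi_i(y)=0$ for even $i$. We abbreviate $\phi_d(y)=y^*x_d$ to $\phi_d$.

Since $\phi_1^4=Sq^1\phi_3=0$ and $t^4 \ne 0$, we have $\phi_1=0$. For $s \ge 2$, the classes $x_{2^s}$ and $x_{2^s+2}$ are obtained from $x_1$ and $x_3$ by Steenrod operations, so $\phi_{2^s}=\phi_{2^s+2}=0$.

Suppose that $s \ge 3$ and $2^s \le 2a$. Regard $u=\phi_{2^s-1}$ as a polynomial in $t_1$ and $t_2$, with partial derivatives $u_1$ and $u_2$. We have $Q_0u=\phi_{2^s}=0$ and $Q_1u=\phi_{2^s+2}=0$. The polynomial $Q_0u=t_1^2u_1+t_2^2u_2$ has degree at most $2a$, so it vanishes before truncation. Hence $u_1=t_2^2h$ and $u_2=t_1^2h$ for some polynomial $h$. Then $Q_1u=t_1^2t_2^2(t_1^2+t_2^2)h$ has degree at most $2a$ in each variable, so it too vanishes before truncation. Thus $h=0$, and $u=t_1u_1+t_2u_2=0$ by Euler's identity.

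Every $x_d$ is obtained by Steenrod operations from some $x_{2^s-1}$ with $2^s-1 \le d$. Hence $\phi_d=0$ for $d \le 2a$. Finally $\phi_{2d}=\phi_d^2$ and $\dim R_m<4a$, which completes the proof.
\end{proof}

\subsection{Real and complex $K$-theory} \label{ss:KR}
Let $c$ and $r$ denote complexification and realification and let $\beta$ be the complex Bott class. We use the Bott exact sequence \cite{At1}
\[ KO^{i+1}(X) \xrightarrow{~\eta~} KO^i(X) \xrightarrow{~c~} K^i(X) \xrightarrow{r\beta^{-1}} KO^{i+2}(X) \xrightarrow{~\eta~} KO^{i+1}(X). \]
The next lemma is an instance of Bousfield's structure theory \cite{Bou}, and we give a direct proof.

\begin{lemma} \label{l:free}
Let $C$ be a finite complex. Suppose that $\widetilde H^*(C;\Q)$ lies in degrees congruent to $3$ mod $4$ and that the $Q_1$-homology of $\widetilde H^*(C)$ lies in odd degrees. Then the following hold:
\begin{compactenum}[a)]
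\item $K^0(C)=0$ and $K^{-1}(C)$ is free;
\item There are classes $y_1,\dots,y_r$, each in $KO^{-1}(C)$ or $KO^3(C)$, such that $KO^*(Z \wedge C)=\bigoplus_i KO^*(Z) \times y_i$ for every finite complex $Z$.
\end{compactenum}
\end{lemma}

\begin{proof}
a) The first differential in the Atiyah--Hirzebruch spectral sequence for mod $2$ complex $K$-theory is $Q_1$ \cite{AT}. Hence $K^0(C;\Z/2)=0$, and Part a) follows from the universal coefficient sequence.

b) The Chern character shows that conjugation acts trivially on $K^{-1}(C)$. Let $x \in K^{-1}(C)$ and put $\partial=r\beta^{-1}$. Then $c\partial x=\beta^{-1}(x-\bar x)=0$, so $\partial x$ is divisible by $\eta$. Since $K^2(C)=0$, we even have $\partial x=\eta^2q$ for some $q \in KO^3(C)$. As $\eta^2q=\partial(\beta^2cq)$, the class $x-\beta^2cq$ lies in the image of $c$.

So $K^{-1}(C)$ is generated, up to periodicity, by complexifications of classes in $KO^{-1}(C)$ and $KO^3(C)$. We are working over a local ring, so we may choose such classes $y_i$ which give a basis. The resulting map $\bigoplus_i KO^*(Z) \to KO^*(Z \wedge C)$ is a map of cohomology theories in $Z$, and its complex analogue is an isomorphism by the K\"unneth theorem. By the Bott sequence, $\eta$ acts invertibly on its cofibre. Since $\eta^3=0$, the cofibre vanishes.
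\end{proof}

\begin{lemma} \label{l:C}
The space $C_m$ satisfies the hypotheses of Lemma~\ref{l:free}. Consequently, restriction $K^0(R_m) \to K^0(P_m)$ is an isomorphism, and the torsion in $KO^{-1}(R_m)$ is killed by $2$.
\end{lemma}

\begin{proof}
As a complex under $Q_0$ or $Q_1$, $\widetilde H^*(C_m)$ is the exterior square of $M=\widetilde H^*(\RP^{2a})$. Under $Q_0$, $M$ is the sum of the acyclic complexes $\langle t^i,t^{i+1}\rangle$ for odd $i$. A tensor product with an acyclic complex is acyclic, so the $Q_0$-homology of $\Lambda^2M$ has basis the classes $t^i \wedge t^{i+1}$. These have degree $3$ mod $4$, and the Bockstein spectral sequence gives the hypothesis on rational cohomology.

Under $Q_1$, $M$ is the sum of the acyclic complexes $\langle t^i,t^{i+3}\rangle$ for odd $i \le 2a-3$ and of $\langle t^2,t^{2a-1}\rangle$ with zero differential. So the $Q_1$-homology of $\Lambda^2M$ has basis the classes $t^i \wedge t^{i+3}$ and $t^2 \wedge t^{2a-1}$, all of odd degree.

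The consequences follow from the stable splitting of $R_m$. Indeed, $K^{-1}(P_m)=0$, so $K^{-1}(R_m)$ is torsion-free, and $rc=2$.
\end{proof}

\begin{lemma} \label{l:deg}
The degrees of classes on $R_m$ satisfy the following:
\begin{compactenum}[a)]
\item Every class in $K^{-1}(R_m)$ or $KO^3(R_m)$ has even degree;
\item If $m \ge 7$, then every class in $KO^3(R_m)$ has degree divisible by $4$.
\end{compactenum}
\end{lemma}

\begin{proof}
a) The inclusion $Sp \to U$ is an isomorphism on $\pi_3$, so it suffices to consider a map $y \colon R_m \to U$. Let $u \in H^3(U)$ be the suspension of $c_2$ and write $y^*u=\epsilon x_3+\epsilon't^3$, where $\epsilon \equiv \deg y$. From $Sq^1u=0$ we get $\epsilon=\epsilon'$. From $u^2=0$ we then get $\epsilon(x_6+t^6)=0$. Since $x_6+t^6=t_1^2t_2^4+t_1^4t_2^2 \ne 0$, we have $\epsilon=0$.

b) Every class on $R_m$ extends to $SO_m$, and the inclusion $G_2 \subset SO_m$ is an isomorphism on $\pi_3$. So we may work on the $6$-skeleton $Y=S^3 \cup e^5 \cup e^6$ of $G_2$. Its cohomology generators satisfy $Sq^1u_5=u_3^2=u_6$ \cite{Bor}. Hence Lemma~\ref{l:free} applies to $Y$, with a single class $y_1$.

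If $y_1$ were in $KO^3(Y)$, then $V|_Y$ would lie in $KO^{-4}(\mathrm{pt})\,y_1$ and its complexification would be divisible by $2$. This would give a map $Y \to U$ of odd degree on $\pi_3$, which is impossible as $u_3^2 \ne 0$. So $y_1 \in KO^{-1}(Y)$ and $KO^3(Y)=KO^4(\mathrm{pt})\,y_1$. The restriction of this group to $S^3$ lies in $KO^4(\mathrm{pt}) \cdot KO^{-4}(\mathrm{pt})=4KO^0(\mathrm{pt})$.
\end{proof}

\begin{lemma} \label{l:two}
Suppose that $2a \equiv 6$ mod $8$ and $a>3$. For every $z \in KO^{-2}(R_m)$ there is a $y \in KO^{-1}(R_m)$ such that $\phi_i(z)=\phi_i(y)$ for all even $i>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:C} and \cite{Ad}, $K^{-2}(R_m) \cong \Z/2^a$, conjugation acts on it by $-1$, and its element of order $2$ is pulled back from $S^{2a}$ by $p_m$. The class $cz$ is self-conjugate, so $2cz=0$. Since $8$ divides $2a+2$, complexification is onto $K^{-2}(S^{2a})$. Hence $c(z-p_m^*z')=0$ for some $z' \in KO^{-2}(S^{2a})$, and so $z=p_m^*z'+\eta y$. The Stiefel--Whitney classes of $z'$ vanish by Theorem~\ref{t:stong}, and we conclude by Lemma~\ref{l:phi} a).
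\end{proof}

The last lemma of this section deals with the projective summand.

\begin{lemma} \label{l:gysin}
Let $k \ge 1$ and $E \in KO^{-2}(R_m \wedge \RP^{8k+7})$. The restriction of $E$ to $R_m \wedge \RP^{8k-1}$ equals $z \times \lambda$ for some $z \in KO^{-2}(R_m)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z[\lambda]/(\lambda^2+2\lambda)$ be the real representation ring of $\Z/2$. The sum of eight sign representations is a spin representation with $KO$-Euler class $e=\pm 8\lambda$. The equivariant Thom isomorphism \cite{At2} gives a Gysin sequence
\[ KO^{-2}(R_m) \otimes \Lambda \to KO^{-2}(R_m \wedge \RP^{8k-1}_+) \xrightarrow{\partial_k} KO^{-1}(R_m) \otimes \Lambda \xrightarrow{e^k} KO^{-1}(R_m) \otimes \Lambda. \]
The restriction $E'$ of $E$ satisfies $\partial_kE'=e\,\partial_{k+1}E$. Write $\partial_{k+1}E=y_0+y_1\lambda$ and note that $\lambda(y_0+y_1\lambda)=(y_0-2y_1)\lambda$. Since $e^{k+1}=\pm 2^{4k+3}\lambda$ kills $\partial_{k+1}E$, the class $y_0-2y_1$ is torsion. By Lemma~\ref{l:C} it is killed by $2$, and so $\partial_kE'=0$. Hence $E'=z' \times 1+z \times \lambda$, and restricting to the base point of $\RP^{8k-1}$ gives $z'=0$.
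\end{proof}

\section{Bundles with prescribed Stiefel--Whitney classes} \label{s:odd}

Throughout this section $m=2a+1$ and $n=2b+1$, where $2 \le a<b$ and $b \ge 8$. We define $l \ge 4$ by $2^l \le 2b<2^{l+1}$. Our goal is the following

\begin{proposition} \label{p:odd}
Suppose that $\binom{a+b}{a}$ is odd and that $E \in KO^{-2}(R_m \wedge R_n)$ satisfies
\[ \phi_{2a+2b}(E)=x_{2a} \times x_{2b} \qquad \text{and} \qquad \phi_d(E)=0 \text{ for } d>2a+2b. \]
Then $(\iota \wedge \iota)^*E$ is an odd multiple of $\alpha \times \alpha$.
\end{proposition}

We first describe the Stiefel--Whitney classes of an arbitrary class $E$. In the formula below, the first term is the contribution of twisting by $L$ and the second is the contribution of the tautological bundle.

\begin{lemma} \label{l:form}
For every $E \in KO^{-2}(R_m \wedge R_n)$ there are $z \in KO^{-2}(R_m)$ and $y \in KO^{-1}(R_m)$ with the following properties:
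\begin{compactenum}[a)]
\item For all even $i,j>0$ with $i+j<2^{l+1}$,
\[ \phi_{i,j}(E)=\binom{i+j}{i}\bigl(\phi_i(z) \times t^j+\phi_i(y) \times x_j\bigr); \]
\item $(\iota \wedge \iota)^*E=\nu\,\alpha \times \alpha$ for some $\nu \equiv \deg y$ mod $2$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $k \ge 1$ be the largest integer with $8k+7 \le 2b$. By Lemma~\ref{l:gysin}, there is a $z_0$ such that $E-z_0 \times \lambda$ vanishes on $R_m \wedge \RP^{8k-1}$. Restrict this difference to $R_m \wedge P_n$ and pull it back along a stable retraction $R_n \to P_n$, to obtain a class $T$. Then $E-z_0 \times \lambda-T$ comes from $R_m \wedge C_n$. By Lemmas~\ref{l:free} and~\ref{l:C},
\begin{equation} \label{eq:dec}
E=z_0 \times \lambda+T+\sum_\mu y_\mu \times y'_\mu+\sum_\kappa q_\kappa \times q'_\kappa,
\end{equation}
where $y_\mu$ and $y'_\mu$ lie in $KO^{-1}$ and $q_\kappa$ and $q'_\kappa$ lie in $KO^3$.

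By cellular approximation of the retraction, $T$ vanishes on the smash product of $R_m$ with the $(8k-1)$-skeleton of $R_n$. As a class on $\Sigma^2R_m \wedge R_n$, it is therefore pulled back from an $(8k+2)$-connected complex. Since $2^l \le 2b \le 8k+14<2^{4k+1}$, Theorem~\ref{t:stong} shows that $\phi_d(T)=0$ for even $d<2^{l+1}$.

By Lemma~\ref{l:one}, $\phi_j(y'_\mu)=\epsilon_\mu x_j+\epsilon'_\mu t^j$ for even $j$, where $\epsilon_\mu,\epsilon'_\mu \in \{0,1\}$ and $\epsilon_\mu \equiv \deg y'_\mu$. Put
\[ z=z_0+\eta\sum_\mu \epsilon'_\mu y_\mu \qquad \text{and} \qquad y=\sum_\mu \epsilon_\mu y_\mu. \]
Part a) now follows by applying Lemma~\ref{l:phi} to \eqref{eq:dec}.

For Part b), the first two terms of \eqref{eq:dec} vanish on $S^3 \wedge S^3$. By Lemma~\ref{l:deg}, each $q_\kappa \times q'_\kappa$ restricts to a multiple of eight times the generator, and hence to an even multiple of $\alpha \times \alpha$. So $\nu \equiv \sum_\mu \deg y_\mu \deg y'_\mu \equiv \deg y$.
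\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:odd}]
Take $z$, $y$ and $\nu$ from Lemma~\ref{l:form}. For even $i>0$ put $A_i=\phi_i(z)$ and $B_i=\phi_i(y)$. By Lemma~\ref{l:one}, $B_i=\nu x_i+\nu't^i$ for some $\nu'$ independent of $i$. We must show that $\nu$ is odd.

Call $(i,j)$ {\em admissible} if $i$ and $j$ are even, positive and less than $2^{l+1}$, their binary expansions have no $1$ in common, and $i+j \ge 2a+2b$. Then $\binom{i+j}{i}$ is odd and $i+j<2^{l+1}$. The pair $(2a,2b)$ is admissible. For an admissible pair, Lemma~\ref{l:form} gives
\[ A_i \times t^j+B_i \times x_j=
\begin{cases} x_{2a} \times x_{2b} & \text{if $(i,j)=(2a,2b)$,} \\ 0 & \text{otherwise.} \end{cases} \]
Comparing mixed monomials in the second factor, and restricting that factor to $P_n$, we obtain two rules for admissible pairs:
\begin{compactenum}[(i)]
\item If $j$ is not a power of $2$, then $A_i=0$;
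\item If $j \le 2b$, then $A_i+B_i$ equals $x_{2a}$ when $(i,j)=(2a,2b)$ and $0$ otherwise.
\end{compactenum}

We claim that $A_{2a}=0$. If $b$ is not a power of $2$, apply (i) to $(2a,2b)$. If $2b=2^l$ and $2a \ne 2^l-2$, then $(2a,2^l+2^s)$ is admissible for some $1 \le s<l$, and (i) applies again. Finally, suppose that $2b=2^l$ and $2a=2^l-2$. Then $(2a-2,2^l+2)$ is admissible, so $A_{2a-2}=0$. By Lemmas~\ref{l:two} and~\ref{l:one}, $A_i=\epsilon x_i+\epsilon't^i$ for all even $i$. As $2a-2=2^l-4$ is not a power of $2$, \eqref{eq:indep} gives $\epsilon=\epsilon'=0$. This proves the claim.

Now (ii) gives $B_{2a}=x_{2a}$. If $a$ is not a power of $2$, then $\nu$ is odd by \eqref{eq:indep}. So suppose that $2a=2^r$, where $r \ge 2$. Then $x_{2a}=t^{2a}$ and $\nu+\nu'$ is odd. Put $i=2a+2$ and $j=4\lfloor b/2\rfloor$. The pair $(i,j)$ is admissible, so $A_i=B_i$ by (ii). If $j$ is not a power of $2$, then $A_i=0$ by (i). Otherwise $j=2^l$, and we reach the same conclusion from the admissible pair $(i,2^l+2^s)$, where $s \in \{2,3\}$ and $s \ne r$. Hence
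\[ 0=B_{2a+2}=\nu'\bigl(t_1^{2a}t_2^2+t_1^2t_2^{2a}\bigr). \]
So $\nu'$ is even and $\nu$ is odd.
\end{proof}

\section{The spin obstruction} \label{s:spin}

In Section~\ref{ss:int} we prove a non-integrality statement for the $K$-theory of $Spin_n$, where $n=2b+1$ and $b \ge 8$. In Section~\ref{ss:end} we combine it with Proposition~\ref{p:odd} to complete the proofs of our main results.

\subsection{Integrality in the $K$-theory of $Spin_n$} \label{ss:int}
Define rational numbers $\ell_s$ by
\[ \log\cosh(x/2)=\sum_{s \ge 1}\ell_s\frac{2x^{2s}}{(2s)!}. \]
In terms of Bernoulli numbers, $\ell_s=(2^{2s}-1)B_{2s}/4s$. So the $2$-adic valuation of $\ell_s$ is $v_2(\ell_s)=-3-v_2(s)$.

A representation of a compact group $G$ defines a class in $K^{-1}(G)$. Let $W$ and $\Delta$ be the classes of the complexified vector representation and the spin representation of $Spin_{2r+1}$. These representations have characters $1+\sum_i 2\cosh\theta_i$ and $\prod_i 2\cosh(\theta_i/2)$. Taking Chern characters over $S^{4s}$, where products vanish, we find that
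\begin{equation} \label{eq:spin}
\gamma^*\Delta=2^r\ell_s\,\gamma^*W \quad \text{for every $\gamma \colon S^{4s-1} \to Spin_{2r+1}$.}
\end{equation}

For $1 \le s \le b$, choose $\gamma_s \in \pi_{4s-1}(Spin_n)$ with $\gamma_s^*W \ne 0$, taking $\gamma_1$ to be the lift of $\iota$. Define
\[ F=(F_1,\dots,F_b) \colon K^{-1}(Spin_n) \to \Q^b \qquad \text{by} \qquad \gamma_s^*u=F_s(u)\,\gamma_s^*W, \]
and let $\cP$ be the image of $F$. We regard $\Q^b$ as a ring under componentwise multiplication. Let $\cO$ be the $\Z_{(2)}$-span of the vectors $\kappa_k=(k^{2s-1})_s$ for $k \ge 1$, which is a subring.

The $k$th exterior power operation acts on $K(S^{4s})$ by $(-1)^{k-1}k^{2s-1}$. Hence $\cP$ is an $\cO$-module, and $F$ maps the exterior powers of the vector representation into $\cO$. By Hodgkin's theorem \cite{Ho}, the unreduced $K$-theory of $Spin_n$ is the exterior algebra on the classes of the fundamental representations. Since $F$ vanishes on products, \eqref{eq:spin} gives
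\[ \cP=\cO+\Z_{(2)}D, \qquad \text{where } D=(2^b\ell_s)_s. \]

\begin{lemma} \label{l:int}
If $f \in \cP$ and $f_1$ is a unit of $\Z_{(2)}$, then $(2^{2b-1}\ell_{s+1}f_s)_s \notin \cP$.
\end{lemma}

\begin{proof}
Write $f=o+jD$ with $o \in \cO$. Since $D_1=2^{b-3}$ is even, $o_1$ is odd. The components of an element of $\cO$ are all congruent mod $2$, so every $o_s$ is odd. By the Cayley--Hamilton theorem, $o$ is a unit of $\cO$. Multiplying by its inverse, we may assume that
\[ f_s=1+2^b\ell_sj_s \quad \text{with } j_s \in \Z_{(2)}. \]

Put $\zeta=2\cosh x-2$. To $g \in \Q^b$ we associate the series $\Gamma_g=\sum_s g_s\,2x^{2s}/(2s)!$, regarded as an element of $\Q[\zeta]/(\zeta^{b+1})$. Define
\[ \omega(g)=\text{the coefficient of $\zeta^{b-1}$ in } (4+\zeta)\frac{d\Gamma_g}{d\zeta}. \]
We evaluate this linear functional on three kinds of vector.

For $g=\kappa_k$ we have $d\Gamma_g/d\zeta=\sinh(kx)/\sinh(x)$, which is an integer polynomial in $\zeta$. So $\omega(\kappa_k) \in \Z$. For $g=D$ we have $\Gamma_g=2^{b-1}\log(1+\zeta/4)$, so $\omega(D)=0$. Hence $\omega(\cP) \subset \Z_{(2)}$. For $g=(\ell_{s+1})_s$ we have
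\[ \Gamma_g=\frac{d^2}{dx^2}\log\cosh(x/2)-\frac14=\frac{1}{4+\zeta}-\frac14, \]
and so $\omega(g)=\pm 2^{-2b}$.

Now write $\omega(g)=\sum_s h_sg_s$. Then $\omega(\kappa_k)=\sum_s h_sk^{2s-1}$ is an integer-valued polynomial in $k$ of degree at most $2b-1$. So $(2b-1)!\,h_s \in \Z$ and $v_2(h_s) \ge 2-2b$. Since $b \ge 8$, it follows that
\[ v_2(2^b\ell_s\ell_{s+1}j_sh_s) \ge b-6-\log_2(b+1)+2-2b>-2b. \]
Therefore $\omega\bigl((\ell_{s+1}f_s)_s\bigr)$ has valuation exactly $-2b$, which proves the lemma.
\end{proof}

\subsection{Proofs of the main results} \label{ss:end}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Put $m=2a+1$, $n=2b+1$, $N=m+n$ and $X=SO_m \wedge SO_n$. Suppose that $(m,n)$ is irregular. By Lemma~\ref{l:lift}, $\Sigma(p_m \wedge p_n)$ has a lift $g \colon \Sigma X \to SO_N$. Let $E \in KO^{-2}(X)$ be its stable class. Then $\phi_{N-2}(E)=x_{2a} \times x_{2b}$ and $\phi_d(E)=0$ for $d>N-2$. By Proposition~\ref{p:odd}, $(\iota \wedge \iota)^*E$ is an odd multiple of $\alpha \times \alpha$.

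As $\Sigma X$ is simply connected, $g$ lifts to $Spin_N$. Composing with a half-spin representation gives a class $E' \in K^{-2}(X)$. Pull $cE$ and $E'$ back, first to $SO_m \wedge Spin_n$ and then to $S^3 \wedge Spin_n$. The $K$-theory of $Spin_n$ is free, and $\iota^*K^{-1}(SO_m)$ consists of multiples of $c\alpha$ by Lemma~\ref{l:deg} a). By the K\"unneth theorem, the two pull-backs therefore have the form
\[ c\alpha \times u \quad \text{and} \quad c\alpha \times u', \qquad \text{with } u,u' \in K^{-1}(Spin_n). \]
By the previous paragraph, $F_1(u)$ is a unit of $\Z_{(2)}$.

Since $m \ge 5$, the map $p_m \circ \iota$ is null-homotopic. So over $\Sigma S^3 \wedge Spin_n$ the lift of $g$ can be deformed into $Spin_{N-1}$, where $N-1=2(a+b)+1$. On this subgroup the half-spin representation restricts to the spin representation. Applying \eqref{eq:spin} to the spheres $\Sigma S^3 \wedge S^{4s-1}=S^{4s+3}$ gives
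\[ F_s(u')=2^{a+b}\ell_{s+1}F_s(u) \qquad \text{for } 1 \le s \le b. \]
Since $a<b$, the vector $F(2^{b-1-a}u')=(2^{2b-1}\ell_{s+1}F_s(u))_s$ lies in $\cP$. This contradicts Lemma~\ref{l:int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The pairs in a) are irregular by Lemma~\ref{l:lift}, since $S^3$ and $S^7$ are parallelisable. Those in b) and c) are irregular by Theorem~\ref{t:irr}.

Conversely, let $(m,n)$ be irregular with $m+n \ne 4,8$. By Theorem~\ref{t:known}, $m=2a+1$ and $n=2b+1$, where the binary expansions of $a$ and $b$ have no $1$ in common. In particular $a<b$. If $a=1$, then $b$ is even and b) holds. If $a \ge 2$, then $b \le 7$ by Theorem~\ref{t:reg}. This leaves $(a,b)=(2,4)$, $(2,5)$ and $(3,4)$, which give the two excluded pairs and the pair $(7,9)$.
\end{proof}

\begin{remark} \label{r:open}
The conclusion of Proposition~\ref{p:odd} is false for $m=5$ and $n=9,11$. On $SO_5$, the only even $i$ with $x_i \ne t^i$ is $6$. On $SO_9$ and $SO_{11}$, an even $j$ with $x_j \ne t^j$ is one of $6,10,12,14$, and for each of these $\binom{6+j}{6}$ is even. The proof of Lemma~\ref{l:phi} c) then shows that
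\[ V \times V-(V-\eta\lambda) \times (V-\eta\lambda) \]
has the Stiefel--Whitney classes required of a lift. This class has order $2$, so it vanishes on $S^3 \wedge S^3$ and the argument of this section says nothing about it.
\end{remark}

\begin{question}
Do $SO_5$ and $SO_9$ homotopy-commute in $SO_{13}$? Do $SO_5$ and $SO_{11}$ homotopy-commute in $SO_{15}$?
\end{question}

\end{document}
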